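\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{maintheorem}{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\U}{U_q(\g)}
\newcommand{\Up}{U'_q(\g)}
\newcommand{\Va}{V_{\mathrm{aff}}}
\newcommand{\La}{L_{\mathrm{aff}}}
\newcommand{\Ba}{B_{\mathrm{aff}}}
\newcommand{\F}{\mathcal F}
\newcommand{\oF}{\overline{\mathcal F}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\bb}{\mathbf b}
\newcommand{\bo}{b^\circ}
\newcommand{\vo}{v^\circ}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\eps}{\varepsilon}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\vac}[1]{|#1\rangle}
\newcommand{\ovac}[1]{\overline{|#1\rangle}}
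\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Alt}{Alt}

\title[$q$-deformed Fock spaces]
{A short proof of the structure theorem for $q$-deformed Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kashiwara, Miwa, Petersen and Yung attached a $q$-deformed Fock space to a
module with a perfect crystal over a quantum affine algebra $\U$. They proved
that it has a base of normally ordered wedges, that $\U$ and a Heisenberg
algebra act on it, and that it is the tensor product of an irreducible
$\U$-module and a bosonic Fock space. A shorter proof of these assertions is
given here, under the same hypotheses.

The base is obtained by reducing the antisymmetrizer of the R-matrix modulo
$q$. The Chevalley generators and the bosons are constructed by a single
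argument, and their relations are checked together. Neither vertex operators
nor the path realization of highest weight crystals is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The $q$-deformed Fock space of type $A^{(1)}_n$ was found by Hayashi \cite{H}
and was related to crystal bases by Misra and Miwa \cite{MM}. Stern \cite{S}
realized it by semi-infinite wedges, and Kashiwara, Miwa and Stern \cite{KMS}
decomposed it by means of a Heisenberg algebra. The construction was extended
to perfect crystals of any type and level by Kashiwara, Miwa, Petersen and
Yung \cite{KMPY}, under five postulates called (P), (G), (D), (L) and (R).

Kashiwara \cite{K2} later verified the postulates for all good modules with a
perfect crystal, and constructed a global base of the Fock space. That paper,
and more recent ones such as \cite{La}, take the structure of the Fock space
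from \cite{KMPY}. Kang and Kwon \cite{KK} gave a separate construction by
Young walls, for classical types at level~$1$. As far as we know, the proof in
\cite{KMPY} has remained the only one of the following general result. The
terms are defined in Sections 3 and 4.

\begin{maintheorem}[\cite{KMPY}]
Assume {\rm(P), (G), (D), (L)} and {\rm(R)}.
\begin{enumerate}
\item[(i)] The normally ordered wedges form a base of $\bw^n\Va$.
\item[(ii)] The normally ordered wedges form a base of the Fock space $\F_m$.
\item[(iii)] The semi-infinite coproduct makes $\F_m$ an integrable
$\U$-module.
\item[(iv)] The bosons $B_n$ $(n\ne0)$ act on $\F_m$ and commute with $\Up$.
They satisfy $[B_n,B_{n'}]=\delta_{n+n',0}\gamma_n$, where $\gamma_n$ is
independent of $m$, regular at $q=0$, and $\gamma_n(0)=n$. Moreover
\[
\F_m\simeq V(\lambda_m)\otimes\Q(q)[B_{-1},B_{-2},\dots].
\]
\end{enumerate}
\end{maintheorem}

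We prove all four parts without using any result of \cite{KMPY}. Let us
describe the three places where the argument becomes simpler.

\subsection{The antisymmetrizer}
In \cite[\S3.3]{KMPY} the linear independence in (i) is proved by extracting a
compatibility among the wedge relations from the Yang--Baxter equation, and
then running two inductions on the module of relations. We do not study that
module at all. After a localization, the R-matrices generate an action of the
symmetric group. Its antisymmetrizer kills the relations, and at $q=0$ it
sends the normally ordered wedges to alternating sums over distinct free
orbits. This proves their independence.

The model for this argument is \cite[\S1.3]{KMS}, where the antisymmetrizer of
the Hecke algebra is specialized at $q=1$. The action of the symmetric group by
normalized R-matrices is well known; see for example \cite{KKK}.

\subsection{Operators on semi-infinite wedges}
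The Fock space is the quotient of an inductive limit by the subspace $\cK$ of
vectors that are infinitely divisible by $q$. The delicate point in
\cite[\S4.3]{KMPY} is that $f_i$ kills $\cK$. It is proved there by following
the order in $q$ through repeated normal ordering.

We observe that $\cK$, although it is a vector space over $\Q(q)$, is generated
by certain explicit vectors under wedge multiplication with coefficients
\emph{regular at $q=0$}. Up to periodicity, an operator such as $f_i$ kills all
but finitely many of these vectors for reasons of weight. So the image of $\cK$
is a bounded vector space, and hence is zero. The argument applies to $e_i$,
$f_i$ and $B_n$ at once. The value of the operator on the vacuum is found, as
in \cite{KMPY}, from a periodic linear equation.

The defining relations, including the Serre relations, then follow from one
statement of Schur type, of the kind used for bosons in \cite[\S2.1]{KMS}. One
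constant remains undetermined in $[e_i,f_i]$, and a trace shows that it is
zero.

\subsection{The decomposition}
In \cite{KMPY}, part (iv) is obtained by comparing characters. This requires
the path realization of \cite{KMN}, together with an appendix that extends it
to rank $2$ by vertex operators. We only need an upper bound for the number of
irreducible summands, and it is read off from the highest elements of a
crystal. Kang and Kwon \cite{KK} decompose their Fock spaces by a similar
count.

\medskip
Three short computations follow \cite{KMPY} and are reproved here:
Lemma~\ref{straight}, Lemma~\ref{string} and the evaluation of $\gamma_n(0)$.
The further topics of \cite{KMPY}, namely the examples, the factorization of
the wedge operator and the exact values of $\gamma_n$, are not treated.

The paper is arranged as follows. Section 2 collects the standard facts that we
use. Section 3 states the postulates and proves (i). Section 4 proves (ii),
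(iii) and (iv), in this order.

\section{Preliminary}

\subsection{Notations}
Let $K=\Q(q)$, and let $A\subset K$ be the ring of functions regular at $q=0$.
Let $\g$ be an affine Lie algebra with simple roots $\alpha_i$ and simple
coroots $h_i$ $(i\in I)$, null root $\delta$ and canonical central element $c$.
We write $P$ for the weight lattice, $Q_+=\sum_i\Z_{\ge0}\alpha_i$, and
$\cl:P\to P_{\cl}=P/\Z\delta$. We identify $P_{\cl}$ with the dual of
$\bigoplus_i\Z h_i$. We fix a linear form $\hgt:P\to\Q$ with $\hgt\alpha_i=1$
for all $i$.

The $K$-algebra $\U$ has generators $e_i$, $f_i$, $q^h$ $(h\in P^*)$, and $\Up$
is the subalgebra in which $h$ is restricted to $P_{\cl}^*$. The symbols $q_i$,
$t_i$, $[n]_i$ and $f_i^{(n)}$ have their usual meaning, and
\[
\{t_i\}=(t_i-t_i^{-1})/(q_i-q_i^{-1}).
\]
Let $U_i$ be the subalgebra generated by $e_i,f_i,t_i^{\pm1}$. For a dominant
weight $\lambda$, let $V(\lambda)$ be the irreducible module with highest
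weight $\lambda$, and $u_\lambda$ the highest element of its crystal. An
integrable $\U$-module with finite-dimensional weight spaces and with weights
in $\lambda-Q_+$ is a direct sum of modules $V(\mu)$ \cite[\S6.2]{Lu}.

\subsection{Coproduct}\label{coprod}
We use the coproduct
\[
\Delta q^h=q^h\otimes q^h,\qquad
\Delta e_i=e_i\otimes1+t_i^{-1}\otimes e_i,\qquad
\Delta f_i=f_i\otimes t_i+1\otimes f_i .
\]
Let $S$ be $[e_i,f_j]-\delta_{ij}\{t_i\}$, or the left hand side of a Serre
relation. Then
\begin{equation}\label{primitive}
\Delta S=S\otimes\tau'+\tau\otimes S,
\end{equation}
where $\tau,\tau'$ are monomials in the $t_k^{\pm1}$. In the first case
$\tau=t_i^{-1}$. These identities use only the relations that involve the
$q^h$. They are the standard computation by which $\Delta$ is seen to be well
defined; see \cite[Chapter 4]{J} and \cite[\S3.1]{HK}.

Crystal bases are lower crystal bases. By \cite{K1}, the tensor product of
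crystal bases of two integrable modules is a crystal base of their tensor
product. For our coproduct the rule is as follows:
\begin{equation}\label{rule}
\begin{gathered}
\text{$\te_i$ acts on the first factor of $b\otimes b'$ if
$\eps_i(b)>\varphi_i(b')$,}\\
\text{$\tf_i$ acts on the first factor of $b\otimes b'$ if
$\eps_i(b)\ge\varphi_i(b')$,}
\end{gathered}
\end{equation}
and otherwise they act on the second factor. An element is \emph{highest} if
all $\te_i$ kill it. Thus $b\otimes b'$ is highest if and only if $b'$ is
highest and $\eps_i(b)\le\pair{h_i,\wt b'}$ for all $i$. We write
$\eps(b),\varphi(b)\in P_{\cl}$ for the weights with coordinates $\eps_i(b)$,
$\varphi_i(b)$.

\section{Wedge products}

\subsection{Perfect crystal}
Let $V$ be a finite-dimensional integrable $\Up$-module. Its affinization
$\Va\simeq V\otimes K[z,z^{-1}]$ is an integrable $\U$-module, on which $z$ is
a $\Up$-linear automorphism of weight $\delta$. The first two postulates are
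the following.

\begin{itemize}
\item[(P)] $V$ has a perfect crystal base $(L,B)$ of level $\ell>0$.
\item[(G)] $V$ has a lower global base $\{G(b)\}_{b\in B}$.
\end{itemize}

Perfectness consists of three conditions. First, the weights of $V$ lie in the
convex hull of one Weyl group orbit, and the weight spaces on this orbit are
one-dimensional; their non-zero vectors are called extremal. Second,
$B\otimes B$ is connected. Third, $\pair{c,\eps(b)}\ge\ell$ for all $b\in B$,
and both $\eps$ and $\varphi$ map $B_{\min}=\{b\,;\pair{c,\eps(b)}=\ell\}$
bijectively onto the set of dominant weights of level $\ell$ in $P_{\cl}$.

Let $(\La,\Ba)$ be the crystal base of $\Va$. The global base lifts to an
$A$-base $\{G(b)\}_{b\in\Ba}$ of $\La$, consisting of weight vectors, with
$G(b)\equiv b$ modulo $q\La$ and $G(zb)=zG(b)$. The only other property of it
that we use is
\begin{equation}\label{global}
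e_iG(b)\in[\varphi_i(b)+1]_i\,G(\te_ib)+\sum_{b'\ne\te_ib}K\,G(b').
\end{equation}

\subsection{Energy function}
The energy function $H:\Ba\otimes\Ba\to\Z$ is constant on connected components,
vanishes on $b\otimes b$ for extremal $b$, and satisfies
\[
H(z^ab\otimes z^{a'}b')=H(b\otimes b')-a+a'.
\]
We write $z_j$ for the action of $z$ on the $j$-th factor of a tensor product.
The normalized R-matrix $R$ is an operator on $\Va\otimes\Va$ with rational
coefficients in $z_1/z_2$. It commutes with $\U$, fixes $u\otimes u$ for
extremal $u$, and satisfies
\[
Rz_1=z_2R,\qquad Rz_2=z_1R,\qquad R^2=1,\qquad R_1R_2R_1=R_2R_1R_2,
\]
where $R_j$ acts on the factors $j$ and $j+1$. Its power series expansion
preserves the completed crystal lattice, and at $q=0$ it sends $b_1\otimes b_2$
to $z^hb_1\otimes z^{-h}b_2$, where $h=H(b_1\otimes b_2)$. For these facts see
\cite{KMN}.

Put $l(b)=\hgt(\wt b)$ for $b\in\Ba$. Then $l(zb)-l(b)=\hgt\delta>0$, so only
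finitely many $b$ have $l(b)$ in a given bounded interval. The next two
postulates are the following.

\begin{itemize}
\item[(D)] There is $\psi\in A[z_1/z_2]$, with $\psi\equiv1$ modulo $q$, such
that $\psi R$ preserves $\Va\otimes\Va$.
\item[(L)] If $H(b_1\otimes b_2)\le0$, then $l(b_1)\ge l(b_2)$.
\end{itemize}

By (D) we have, with $h=H(b_1\otimes b_2)$,
\begin{equation}\label{Rcomb}
\psi R\bigl(G(b_1)\otimes G(b_2)\bigr)\in
G(z^hb_1)\otimes G(z^{-h}b_2)+q\,\La\otimes_A\La .
\end{equation}

\subsection{Wedge products}
Take an extremal vector $u\in\Va$. Let $N\subset\Va\otimes\Va$ be the subspace
generated from $u\otimes u$ by $\U$ and the symmetric Laurent polynomials in
$z_1,z_2$. Then $R$ is the identity on $N$. Define
\[
\bw^n\Va=\Va^{\otimes n}\Big/\sum_{j=1}^{n-1}
\Va^{\otimes(j-1)}\otimes N\otimes\Va^{\otimes(n-j-1)} .
\]
For $\bb=(b_1,\dots,b_n)\in\Ba^n$ put
$G(\bb)=G(b_1)\wedge\dots\wedge G(b_n)$. Let $L(\bw^n\Va)$ be the $A$-span of
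all these vectors. We call $\bb$ and $G(\bb)$ \emph{normally ordered} if
$H(b_j\otimes b_{j+1})>0$ for all $j$.

Let us say that $(b_1',b_2')$ lies \emph{inside} $(b_1,b_2)$ if
\[
l(b_2)\le l(b_1')<l(b_1)\quad\text{and}\quad l(b_2)<l(b_2')\le l(b_1).
\]
The last postulate is the following.

\begin{itemize}
\item[(R)] If $H(b_1\otimes b_2)=0$, then $G(b_1)\wedge G(b_2)$ is a
$\Z[q,q^{-1}]$-linear combination of normally ordered wedges
$G(b_1')\wedge G(b_2')$ with $(b_1',b_2')$ inside $(b_1,b_2)$.
\end{itemize}

All five postulates are in force from now on.

\begin{lemma}\label{straight}
If $H(b_1\otimes b_2)\le0$, then $G(b_1)\wedge G(b_2)$ is a $K$-linear
combination of wedges $G(b_1')\wedge G(b_2')$ with $(b_1',b_2')$ inside
$(b_1,b_2)$.
\end{lemma}

\begin{proof}
By (R) we may assume that $H(b_1\otimes b_2)=-a<0$. Multiply the relation (R)
for the pair $(z^{-a}b_1,b_2)$ by $z_1^a+z_2^a$. Its leading term produces
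$(b_1,b_2)$ and $(z^{-a}b_1,z^ab_2)$. The latter lies inside $(b_1,b_2)$,
because $l(z^{-a}b_1)\ge l(b_2)$ by (L). A pair $(b_1',b_2')$ inside
$(z^{-a}b_1,b_2)$ produces $(z^ab_1',b_2')$ and $(b_1',z^ab_2')$, and both lie
inside $(b_1,b_2)$.
\end{proof}

The \emph{exponents} of $\bb$ are the integers $a_1,\dots,a_n$ defined, up to a
common additive constant, by
\[
a_{j+1}-a_j=H(b_j\otimes b_{j+1}).
\]
Multiplying $b_j$ by $z$ adds $1$ to $a_j$. Hence the symmetric group $S_n$
acts on $\Ba^n$ by permuting the exponents, while keeping each $z^{-a_j}b_j$
fixed. A sequence is normally ordered exactly when its exponents are strictly
increasing.

\begin{theorem}\label{finite}
\begin{enumerate}
\item[(i)] The normally ordered wedges form a $K$-base of $\bw^n\Va$ and an
$A$-base of $L(\bw^n\Va)$.
\item[(ii)] If two exponents of $\bb$ are equal, then
$G(\bb)\in qL(\bw^n\Va)$.
\end{enumerate}
\end{theorem}

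\begin{proof}
Apply Lemma~\ref{straight} to two neighbours of $\bb$ that are not normally
ordered. This keeps all the $l(b_j)$ in their original range, and lowers
$(l(b_1),\dots,l(b_n))$ lexicographically. The process terminates, so the
normally ordered wedges span $\bw^n\Va$ over $K$.

The module $\La^{\otimes n}$ is free over $A[z_1^{\pm1},\dots,z_n^{\pm1}]$. Let
$\widehat L$ be its localization at the Laurent polynomials congruent to $1$
modulo $q$. Then $\widehat L/q\widehat L$ has the $\Q$-base $\Ba^n$. By
\eqref{Rcomb}, the $R_j$ preserve $\widehat L$ and induce the simple
transpositions of exponents on this base. They satisfy the Coxeter relations,
so they define an action $w\mapsto R_w$ of $S_n$ on $\widehat L$. Put
\[
\Alt=\sum_{w\in S_n}\sgn(w)R_w .
\]
Since $\Alt R_j=-\Alt$ and $R$ is the identity on $N$, this operator induces a
map $\Alt:\bw^n\Va\to K\otimes_A\widehat L$. It sends $L(\bw^n\Va)$ into
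$\widehat L$, and
\begin{equation}\label{alt}
\Alt G(\bb)\equiv\sum_{w\in S_n}\sgn(w)\,w\bb \mod q\widehat L .
\end{equation}

If $\bb$ is normally ordered, then no $w\bb$ with $w\ne1$ is normally ordered.
So the vectors \eqref{alt} for normally ordered $\bb$ are linearly independent
modulo $q$. Consequently, for a combination $x=\sum c_\bb G(\bb)$ of normally
ordered wedges and for $k\in\Z$,
\[
\Alt x\in q^k\widehat L\quad\Longrightarrow\quad
c_\bb\in q^kA\ \text{ for all }\bb .
\]
Taking $x=0$ gives the linear independence. Taking $x\in L(\bw^n\Va)$ and $k=0$
completes the proof of (i). If $\bb$ has two equal exponents, it is fixed by a
transposition, and the sum in \eqref{alt} vanishes. Taking $x=G(\bb)$ and $k=1$
gives (ii).
\end{proof}

\section{Fock space}

\subsection{Ground state sequence}
Fix elements $\bo_m\in\Ba$ and weights $\lambda_m\in P$ of level $\ell$
$(m\in\Z)$ such that
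\[
H(\bo_m\otimes\bo_{m+1})=1,\qquad
\cl\lambda_m=\varphi(\bo_m)=\eps(\bo_{m-1}),\qquad
\lambda_m=\wt\bo_m+\lambda_{m+1}.
\]
Put $\vo_m=G(\bo_m)$. By (P), the image of $\bo_m$ in the finite set $B_{\min}$
is periodic in $m$. Hence there are $p>0$ and $\kappa\in\Z$ with
$\bo_{m+p}=z^\kappa\bo_m$ for all $m$.

An \emph{$m$-sequence} is a sequence $\bb=(b_m,b_{m+1},\dots)$ in $\Ba$ with
$b_k=\bo_k$ for large $k$. Its \emph{depth} is $\sum_k(\wt\bo_k-\wt b_k)$.
Normal ordering and exponents are defined as before. If $r>m$ and $b_k=\bo_k$
for $k\ge r$, we put
\[
\bb^{[r]}=b_m\otimes\dots\otimes b_{r-1}\otimes u_{\lambda_r}.
\]
For a partition $\nu=(\nu_m\ge\nu_{m+1}\ge\cdots)$ let
$\bb^\nu=(z^{-\nu_k}\bo_k)_{k\ge m}$. It has depth $|\nu|\delta$. The following
lemma is proved by raising to a highest element, as is usual for paths
\cite{KMN}.

\begin{lemma}\label{seq}
Let $\bb$ be a normally ordered $m$-sequence.
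\begin{enumerate}
\item[(i)] If $\bb^{[r]}$ is highest, then $\bb=\bb^\nu$ for a partition $\nu$.
\item[(ii)] Each $\wt\bo_k-\wt b_k$ lies in $Q_+$. If it is zero for some $k$,
then $b_j=\bo_j$ for all $j\ge k$.
\item[(iii)] The normally ordered $m$-sequences of a given depth $\beta$ are
finite in number, and there are none unless $\beta\in Q_+$.
\item[(iv)] The only one of depth $k\alpha_i$ is
$(\tf_i^k\bo_m,\bo_{m+1},\bo_{m+2},\dots)$. It exists exactly when
$0\le k\le\pair{h_i,\lambda_m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose, by descending induction, that $b_j\in z^\Z\bo_j$ for $j>k$. The
part of $\bb^{[r]}$ to the right of $b_k$ is highest, of classical weight
$\cl\lambda_{k+1}$. Hence $\eps_i(b_k)\le\pair{h_i,\lambda_{k+1}}$ for all $i$.
Since $\pair{c,\eps(b_k)}\ge\ell$, we get $\eps(b_k)=\cl\lambda_{k+1}$, and so
$b_k=z^{-\nu_k}\bo_k$ for some integer $\nu_k$. Finally
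$H(b_k\otimes b_{k+1})=1+\nu_k-\nu_{k+1}$ is positive, so $\nu$ is a partition.

For the other parts, suppose that $\te_i\bb^{[r]}\ne0$. Then $\te_i$ raises one
entry $b_k$ with $k<r$. The rule \eqref{rule} is associative and
$\varphi(u_{\lambda_r})=\varphi(\bo_r)$, so each pair of neighbours containing
$b_k$ is changed by $\te_i$ as well. Therefore all the energies
$H(b_j\otimes b_{j+1})$ are preserved. A sequence with these energies, equal to
the ground state from $r$ on, is determined by its image in $B^{r-m}$. There
are finitely many such sequences, so repeated raising reaches a highest
element. Thus $\bb$ is obtained from some $\bb^\nu$ by operators $\tf_i$, each
of which lowers one entry. On the ground state, \eqref{rule} gives
\begin{equation}\label{first}
\tf_i^k(\bo_m\otimes\bo_{m+1}\otimes\dots\otimes u_{\lambda_r})
=\tf_i^k\bo_m\otimes\bo_{m+1}\otimes\dots\otimes u_{\lambda_r}.
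\end{equation}

(ii) The first assertion is now clear. For the second we may pass to a tail and
assume $k=m$. If $\wt b_m=\wt\bo_m$, then $\nu_m=0$, so $\nu$ is empty. By
\eqref{first}, no $\tf_i$ can have been applied.

(iii) By (ii), $b_k=\bo_k$ for $k\ge m+\hgt\beta$, and each earlier entry has
finitely many possible values.

(iv) For depth $k\alpha_i$, the partition $\nu$ is empty and only $\tf_i$ has
been applied. So \eqref{first} gives the stated form. Conversely, when
$\tf_i^k\bo_m\ne0$, the element
$\tf_i^k\bo_m\otimes\bo_{m+1}=\tf_i^k(\bo_m\otimes\bo_{m+1})$ has energy $1$.
\end{proof}

\subsection{Definition and base of the Fock space}
Let $\oF_m$ be the inductive limit of the spaces $\bw^{r-m}\Va$ under the maps
$v\mapsto v\wedge\vo_r$. Each $m$-sequence $\bb$ defines a vector
$G(\bb)\in\oF_m$, and $L(\oF_m)$ denotes the $A$-span of these vectors. Put
$\ovac m=\vo_m\wedge\vo_{m+1}\wedge\cdots$ and
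\[
\cK_m=\bigcap_{n>0}q^nL(\oF_m),\qquad \F_m=\oF_m/\cK_m .
\]
Note that $\cK_m$ is a $K$-subspace and that $\Va\wedge\cK_{m+1}\subset\cK_m$.
Let $L(\F_m)$ and $\vac m$ be the images of $L(\oF_m)$ and $\ovac m$. The
$q$-adic topology on $\F_m$ is the one defined by $L(\F_m)$. If $\bb$ has depth
$\beta$, we give $G(\bb)$ the weight $\lambda_m-\beta$. The part of depth
$\beta$ of a graded space is indicated by $[\beta]$.

For $b\in\Ba$ with $H(b\otimes\bo_{r+1})\le0$, put
\[
\eta_{b,r}=G(b)\wedge\ovac{r+1}\in\oF_r .
\]

\begin{theorem}\label{fock}
\begin{enumerate}
\item[(i)] The normally ordered wedges form a $K$-base of $\F_m$ and an
$A$-base of $L(\F_m)$.
\item[(ii)] $\cK_m$ is spanned \emph{over $A$} by the vectors
$v\wedge\eta_{b,r}$ with $r\ge m$ and $v\in L(\bw^{r-m}\Va)$. In particular,
$G(b)\wedge\vac{r+1}=0$ whenever $H(b\otimes\bo_{r+1})\le0$.
\end{enumerate}
\end{theorem}

\begin{proof}
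Let $J$ be the $A$-span of the vectors in (ii), and $L^{\mathrm{no}}$ the
$A$-span of the normally ordered wedges in $\oF_m$. Theorem~\ref{finite}(i) has
two consequences. First,
\[
L(\oF_m)=L^{\mathrm{no}}+J .
\]
Second, a combination of normally ordered wedges lies in $q^nL(\oF_m)$ only if
its coefficients lie in $q^nA$, since such a membership holds already at a
finite stage of the limit. So these wedges are linearly independent modulo
$\cK_m$. As $\cK_m\subset L(\oF_m)$, both assertions will follow if we show
that $J\subset\cK_m$.

If $H(b\otimes\bo_{r+1})=-a\le0$, then $b$ and $\bo_{r+1+a}$ have the same
exponent in $(b,\bo_{r+1},\bo_{r+2},\dots)$. Hence $J\subset qL(\oF_m)$ by
Theorem~\ref{finite}(ii). For $\beta\notin Q_+$ we have
$L^{\mathrm{no}}[\beta]=0$ by Lemma~\ref{seq}(iii), and therefore
$L(\oF_m)[\beta]=qL(\oF_m)[\beta]$. This shows, for every $m$, that
\begin{equation}\label{negative}
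\oF_m[\beta]\subset\cK_m\qquad(\beta\notin Q_+).
\end{equation}
By Lemma~\ref{straight} applied to $(b,\bo_{r+1})$, the vector $\eta_{b,r}$ is
a combination of vectors $G(b')\wedge G(b'')\wedge\ovac{r+2}$ with
$l(b'')>l(\bo_{r+1})$. The depth of $G(b'')\wedge\ovac{r+2}$ has negative
height, so this vector lies in $\cK_{r+1}$ by \eqref{negative}. Hence
$\eta_{b,r}\in\cK_r$, and $J\subset\cK_m$.
\end{proof}

By Lemma~\ref{seq}, each $\F_m[\beta]$ is finite-dimensional, it vanishes
unless $\beta\in Q_+$, and $\F_m[0]=K\vac m$.

\subsection{Operators on the Fock space}
Put $\F=\bigoplus_m\F_m$, and define $\oF$, $\cK$ and $L(\F)$ likewise.
Multiplying every factor by $z^\kappa$ gives isomorphisms
$T:\oF_m\to\oF_{m+p}$ and $T:\F_m\to\F_{m+p}$. They preserve lattices and
depths, and commute with the $t_i$.

Let $\cP_\beta$ be the space of families $x=(x_m)_{m\in\Z}$ with
$x_m\in\F_m[\beta]$ and $x_{m+p}=Tx_m$. It is finite-dimensional, and the
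families with all $x_m\in L(\F_m)$ form a lattice $L(\cP_\beta)$. This lattice
is stable under the operator $\sigma$ given by
\[
(\sigma x)_m=\vo_m\wedge x_{m+1}.
\]

\begin{lemma}\label{contract}
If $\beta\ne0$, then $1-\sigma$ is invertible on $\cP_\beta$, and its inverse
is the $q$-adically convergent series $\sum_{s\ge0}\sigma^s$.
\end{lemma}

\begin{proof}
Let $\bb$ be a normally ordered $m$-sequence of depth $\beta$. By
Lemma~\ref{seq}(ii), $(\bo_{m-1},b_m,b_{m+1},\dots)$ is not normally ordered,
so $H(\bo_{m-1}\otimes b_m)=-a\le0$. For $s>a$, the entries $\bo_{m-1-a}$ and
$b_m$ of $(\bo_{m-s},\dots,\bo_{m-1},b_m,\dots)$ have the same exponent. By
Theorem~\ref{finite}(ii),
\[
\vo_{m-s}\wedge\dots\wedge\vo_{m-1}\wedge G(\bb)\in qL(\F).
\]
Up to periodicity there are finitely many $\bb$. Hence
$\sigma^sL(\cP_\beta)\subset qL(\cP_\beta)$ for large $s$, which implies the
assertion.
\end{proof}

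We call an operator on $\F$ \emph{admissible of weight $\xi$} if it preserves
each $\F_m$, commutes with $T$, and adds $\xi$ to weights.

\begin{corollary}\label{schur}
Let $Y$ be admissible of weight $\xi$, and suppose that
$Y(v\wedge u)=v\wedge Yu$ for all $v\in\Va$ and $u\in\F$. Then $Y=0$ if
$\xi\ne0$, and $Y$ is a scalar if $\xi=0$.
\end{corollary}

\begin{proof}
The operator $Y$ is determined by the family $(Y\vac m)_m\in\cP_{-\xi}$, which
is fixed by $\sigma$. For $\xi\ne0$ this family is zero by
Lemma~\ref{contract}. For $\xi=0$ we have $Y\vac m=y_m\vac m$ with $y_m\in K$,
and $y_m=y_{m+1}$.
\end{proof}

Now let $(\partial,t)$ be one of the pairs
\[
(t_ie_i,\ t_i),\qquad(f_i,\ t_i),\qquad(z^n,\ 1)\quad(n\ne0).
\]
In each case $\partial$ is an operator on $\Va$ of some weight $\xi\ne0$ that
commutes with $z$, and $\partial\otimes t+1\otimes\partial$ preserves $N$. So
$\partial$ extends to all the $\bw^r\Va$ by the rule
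$\partial(v\wedge w)=\partial v\wedge tw+v\wedge\partial w$.

\begin{proposition}\label{extend}
There is an admissible operator $X$ of weight $\xi$ such that
\begin{align}
X(v\wedge u)&=\partial v\wedge tu+v\wedge Xu
\qquad(v\in\bw^r\Va,\ u\in\F),\label{leibniz}\\
X\vac m&=\sum_{k\ge m}\vo_m\wedge\dots\wedge\vo_{k-1}\wedge
\partial\vo_k\wedge t\vac{k+1}.\label{series}
\end{align}
The series converges $q$-adically in $\F_m$.
\end{proposition}

\begin{proof}
By Lemma~\ref{contract}, the right hand side of \eqref{series} converges, and
it is the solution $x\in\cP_{-\xi}$ of
\[
x_m=\partial\vo_m\wedge t\vac{m+1}+\vo_m\wedge x_{m+1}.
\]
This equation says that the formula
\[
X(v\wedge\ovac r)=\partial v\wedge t\vac r+v\wedge x_r
\]
is compatible with the inductive limit. We obtain a map $X:\oF\to\F$ of weight
$\xi$ that commutes with $T$ and satisfies \eqref{leibniz}. It remains to show
that $X\cK=0$.

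For $u\in\cK$ the term $\partial v\wedge tu$ is zero in $\F$, so
$X(v\wedge u)=v\wedge Xu$. Consider the vectors $X\eta_{b,r}$. We have
$l(b)\ge l(\bo_{r+1})$ by (L). On the other hand, the depth of $X\eta_{b,r}$ is
$\wt\bo_r-\wt b-\xi$, so this vector vanishes unless
$l(b)\le l(\bo_r)-\hgt\xi$. Hence, up to the action of $T$, only finitely many
of the $X\eta_{b,r}$ are non-zero. They all lie in $q^{-d}L(\F)$ for some $d$.
By Theorem~\ref{fock}(ii),
\[
X\cK\subset q^{-d}L(\F).
\]
But $X\cK$ is a $K$-subspace and $L(\F)$ is free over $A$. Therefore $X\cK=0$.
\end{proof}

We denote the operators so obtained by $t_ie_i$, $f_i$ and $B_n$. By
\eqref{leibniz} and \eqref{series}, $e_i$ and $f_i$ are given by the
semi-infinite coproduct, and $B_n=\sum_kz_k^n$. For reasons of weight,
$e_i\vac m=0$, and $B_n\vac m=0$ for $n>0$.

\subsection{The action of $\U$}
Let $q^h$ act on $\F$ according to the weights.

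\begin{theorem}\label{module}
These operators make each $\F_m$ an integrable $\U$-module, and the map
$\wedge:\bw^r\Va\otimes\F_{m+r}\to\F_m$ is $\U$-linear.
\end{theorem}

\begin{proof}
The relations involving the $q^h$ hold because $e_i$ and $f_i$ have the right
weights. By \eqref{leibniz}, the generators act on $v\wedge u$ through
$\Delta$. Let $S$ be as in \S\ref{coprod}. Since $S$ kills $\Va$,
\eqref{primitive} gives $S(v\wedge u)=\tau v\wedge Su$. Thus
Corollary~\ref{schur} applies to $\tau^{-1}S$. It shows that $S=0$ whenever $S$
has non-zero weight. In the remaining case it gives
\[
[e_i,f_i]=\{t_i\}+a\,t_i^{-1}\qquad\text{for some }a\in K.
\]

Put $n=\pair{h_i,\lambda_m}$. The space $W_m=\bigoplus_k\F_m[k\alpha_i]$ is
stable under $e_i$ and $f_i$. By Lemma~\ref{seq}(iv) it has dimension $n+1$,
and the eigenvalues of $t_i$ on it are $q_i^n,q_i^{n-2},\dots,q_i^{-n}$. Taking
the trace over $W_m$, we get $0=a\,[n+1]_i$. Hence $a=0$.

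Finally, $\F_m$ is the union of the images of the integrable $U_i$-modules
$\bw^r\Va\otimes W_{m+r}$. So it is integrable.
\end{proof}

\begin{lemma}\label{string}
For $0\le k\le\pair{h_i,\lambda_m}$ we have
$f_i^{(k)}\vac m=G(\tf_i^k\bo_m)\wedge\vac{m+1}$.
\end{lemma}

\begin{proof}
Denote the right hand side by $w_k$, and put $n=\pair{h_i,\lambda_m}$. By
Lemma~\ref{seq}(iv) and Theorem~\ref{fock}, $w_k$ is a base of
$\F_m[k\alpha_i]$, and $G(b)\wedge\vac{m+1}=0$ for every other $b$ with the
same weight as $\tf_i^k\bo_m$. Hence \eqref{global} gives
$e_iw_k=[n-k+1]_i\,w_{k-1}$ for $1\le k\le n$. In particular $e_i$ is injective
on $Kw_k$. The vectors $f_i^{(k)}\vac m$ satisfy the same recursion, and the
two sides agree for $k=0$.
\end{proof}

\subsection{Bosons and the decomposition}

\begin{proposition}\label{boson}
The $B_n$ commute with $\Up$, and $[B_n,B_{n'}]=\delta_{n+n',0}\gamma_n$. The
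scalar $\gamma_n$ is independent of $m$, lies in $A$, and satisfies
$\gamma_n(0)=n$.
\end{proposition}

\begin{proof}
Since $B_n$ has weight $n\delta$, it commutes with the Cartan part of $\Up$. By
\eqref{leibniz}, Corollary~\ref{schur} applies to $[B_n,t_ie_i]$, $[B_n,f_i]$
and $[B_n,B_{n'}]$. This gives everything except the assertion about the value
of $\gamma_n$.

Let $n>0$, so that $\gamma_n\vac m=B_nB_{-n}\vac m$. Normalize the exponents of
the ground state so that the entry in position $k$ has exponent $k$. We have
$B_{-n}\vac m=\sum_{k\ge m}z_k^{-n}\vac m$, where $z_k$ acts on the factor in
position $k$. The terms with $k\ge m+n$ have the exponent $k-n$ twice, so they
lie in $qL(\F_m)$. The operator $B_n$ acts on a wedge by a finite sum and
preserves $L(\F_m)$. Hence
\[
\gamma_n\vac m\equiv\sum_{k=m}^{m+n-1}\ \sum_{j\ge m}z_j^nz_k^{-n}\vac m
\mod qL(\F_m).
\]
In a term with $j\ne k$ the exponent $j+n$ occurs twice, because $j+n>k$. Each
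of the $n$ remaining terms equals $\vac m$. Thus $\gamma_n\in n+qA$. The case
$n<0$ follows from $\gamma_{-n}=-\gamma_n$.
\end{proof}

\begin{theorem}\label{decomp}
There is an isomorphism
\[
V(\lambda_m)\otimes K[B_{-1},B_{-2},\dots]\xrightarrow{\ \sim\ }\F_m
\]
that commutes with $\Up$ and the bosons, and sends the tensor product of the
highest weight vector and $1$ to $\vac m$.
\end{theorem}

\begin{proof}
The $\U$-module $\F_m$ is completely reducible. Since no $\gamma_n$ vanishes,
the vectors $B_{-n_1}\cdots B_{-n_s}\vac m$ $(n_1\ge\dots\ge n_s>0)$ are
linearly independent. They are killed by all $e_i$. So the map in the statement
exists and is injective, and its image has one summand
$V(\lambda_m-|\nu|\delta)$ for each partition $\nu$.

The multiplicity of $V(\mu)$ in $\F_m$ is the dimension of the $\mu$-weight
space of
\[
C=\F_m\Big/\sum_if_i\F_m .
\]
It is therefore enough to show that the vectors $G(\bb^\nu)$ span $C$.

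Let $\bb$ be a normally ordered $m$-sequence that is not of the form $\bb^\nu$.
By Lemma~\ref{seq}(i), $\te_i\bb^{[r]}\ne0$ for some $i$. Consider the
$U_i$-module $M=\Va^{\otimes(r-m)}\otimes U_i\vac r$, with the crystal lattice
\[
L_M=\La^{\otimes(r-m)}\otimes_A\sum_kA\,f_i^{(k)}\vac r .
\]
By the tensor product theorem,
\[
G(b_m)\otimes\dots\otimes G(b_{r-1})\otimes\vac r\ \in\
\tf_iL_M+qL_M\ \subset\ f_iM+qL_M .
\]
The wedge map $M\to\F_m$ is $U_i$-linear, and it sends $L_M$ into $L(\F_m)$ by
Lemma~\ref{string}. Hence $G(\bb)\in f_i\F_m+qL(\F_m)$.

Let $L_C$ be the image of $L(\F_m)$ in $C$. We have shown that
$L_C=\sum_\nu A\,G(\bb^\nu)+qL_C$. Each weight space of $L_C$ is finitely
generated over $A$, so Nakayama's lemma gives $L_C=\sum_\nu A\,G(\bb^\nu)$.
\end{proof}

Parts (i), (ii) and (iii) of the theorem in the introduction are
Theorems~\ref{finite}, \ref{fock} and \ref{module}. Part (iv) consists of
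Proposition~\ref{boson} and Theorem~\ref{decomp}.

\end{document}
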